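\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mingreedy}{\textsc{MinGreedy}\xspace}
\newcommand{\onetwo}{\textsc{1-2-MinGreedy}\xspace}
\newcommand{\karpsipser}{\textsc{KarpSipser}\xspace}
\newcommand{\ratio}{\ensuremath{\frac{\Delta-1}{2\Delta-3}}\xspace}

\begin{document}

\title{Greedy Matching: A Short Proof of the Tight Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \mingreedy algorithm builds a matching by repeatedly matching a node of minimum degree. Besser and Poloczek proved that it is a \ratio-approximation for maximum degree $\Delta=3$ and for $\Delta$-regular graphs, and gave a weaker guarantee for all other graphs of maximum degree~$\Delta$. Besser later obtained the tight ratio \ratio in general. These proofs move funds between augmenting paths and need long case analyses.

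We prove the tight ratio, for all $\Delta\ge3$ and arbitrary tie breaking, in about one page. The proof uses no augmenting paths. It counts the nodes that the algorithm leaves unmatched and then adds two linear inequalities.

The same count yields the $\frac{\Delta}{2\Delta-2}$ guarantee of Besser and Werth for the \karpsipser algorithm on bipartite graphs.
\end{abstract}

\section{Introduction}

Tinhofer~\cite{tin84} introduced \mingreedy in 1984 as a heuristic for maximum cardinality matching. The algorithm matches a node of minimum degree to one of its neighbors, deletes both nodes, and continues on what is left. On random cubic graphs it leaves only a vanishing fraction of the nodes unmatched in expectation, as Frieze, Radcliffe, and Suen~\cite{frs95} showed.

Its worst case was studied by Besser and Poloczek~\cite{bp15}. Without a degree bound, \mingreedy does not beat the trivial ratio~$\frac12$ by any constant, even if ties are broken at random. For maximum degree~$\Delta$ and arbitrary tie breaking, they proved the ratio \ratio if $\Delta=3$ or the graph is $\Delta$-regular, and the ratio $\frac{\Delta-1/2}{2\Delta-2}$ in general \cite[Theorems~3 and~4]{bp15}. They conjectured that the larger ratio \ratio always holds. Besser proved this in a revised version of~\cite{bes}, even for a relaxation called \onetwo, which may pick any edge when all degrees are at least three.

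Both papers decompose the union of the greedy matching and a maximum matching into augmenting paths and single edges, and then balance the approximation ratios of these components by a charging scheme. For $\Delta\ge4$, payments along edges to path endpoints are supplemented by a second kind of payment, the indirect transfers of~\cite{bp15} and the donations of~\cite{bes}. Most of the work lies in bounding the balance of each component. We are not aware of a simpler published proof.

We give a short proof of Besser's theorem, and hence of both guarantees of Besser and Poloczek (see Sect.~\ref{sec:guarantee}). Suppose that the input has minimum degree at least two, and that the algorithm makes $t$ steps which match a node of degree one and $s$ other steps. We show that the size~$\nu$ of a maximum matching satisfies
\[
\nu\le 2s+t\qquad\text{and}\qquad 2\nu\le 3s+\Delta t .
\]
The first inequality is standard. The second is just a bound on the number of nodes. Adding $\Delta-3$ times the first to the second gives the theorem. Sect.~\ref{sec:tight} shows that both inequalities can be tight at once, and Sect.~\ref{sec:bip} applies the argument to bipartite graphs.

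\subsection{Greedy Matching Algorithms}

All graphs are finite, simple, and undirected. We write $\nu(G)$ for the size of a maximum matching in~$G$, and $d(u)$ for the degree of~$u$ in the current graph. A \emph{leaf} is a node of current degree one.

A \emph{step} picks an edge $(u,v)$ of the current graph, adds it to the matching~$M$, deletes $u$ and~$v$, and then \emph{discards} every node whose degree has become zero. Isolated nodes of the input are ignored. Steps are repeated until the graph is empty, so each node ends up either matched or discarded. We consider three rules for picking the edge. In each of them the remaining choices are arbitrary.
\begin{itemize}
\item \mingreedy always picks an edge with an endpoint of minimum degree.
\item \onetwo has to do so only if the minimum degree is one or two.
\item \karpsipser has to do so only if the minimum degree is one.
\end{itemize}
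A guarantee for one rule also holds for the rules listed before it. Since our bounds hold for every run, they cover randomized tie breaking as well.

\paragraph*{Related Work.}
That matching a leaf is never a mistake (Lemma~\ref{lem:nu}) is the classical observation behind the algorithm of Karp and Sipser~\cite{ks81}. The charging schemes of \cite{bp15,bes,bw15} already track the last edges that an unmatched node loses, and they exploit that a node selected with low degree must itself have lost edges. Our Lemma~\ref{lem:phase} uses the same two effects, but sums them over a stretch of consecutive steps, with no reference to a maximum matching. Counting deleted edges along the run of a minimum degree algorithm is also familiar from the independent set problem~\cite{hr97,kmz20}. None of the proofs below relies on a cited result.

\section{The \mingreedy Algorithm}

\subsection{The Guarantee for Graphs with Maximum Degree $\Delta$}
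\label{sec:guarantee}

\begin{theorem}
\label{thm:main}
Let $\Delta\ge3$ and let $G$ be a graph with all degrees at most~$\Delta$. Every run of \onetwo on~$G$, and in particular every run of \mingreedy, returns a matching~$M$ with
\[
|M|\ \ge\ \frac{\Delta-1}{2\Delta-3}\cdot\nu(G).
\]
\end{theorem}

A step is a \emph{leaf step} if the current graph has a leaf, and an \emph{opening step} otherwise. The edge picked in a leaf step has a leaf as an endpoint, which we call the \emph{selected leaf}. If both endpoints are leaves, we fix one of them.

\begin{lemma}
\label{lem:nu}
A step decreases the size of a maximum matching of the current graph by at most two. A leaf step decreases it by at most one.
\end{lemma}
\begin{proof}
The deleted edges are those incident with $u$ or~$v$, where $(u,v)$ is the picked edge. A matching contains at most two of them. If $u$ is a leaf, then all of them are incident with~$v$, and a matching contains at most one.
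\end{proof}

\noindent\textbf{Phases.}
A \emph{phase} consists of an opening step and all subsequent leaf steps, up to the next opening step or the end of the run. How many nodes can a phase discard?

\begin{lemma}
\label{lem:phase}
A phase with $k$ leaf steps discards at most $1+(\Delta-2)k$ nodes.
\end{lemma}
\begin{proof}
Let $i$ be the number of discarded nodes, let $\delta\ge2$ be the minimum degree at the start of the phase, and let $(u,v)$ be the edge picked in the opening step. If $\delta=2$, then one endpoint has degree two, say $d(u)=2$.

First let $k=0$. A discarded node has at least two neighbors before the step and none afterwards, so its neighbors are exactly $u$ and~$v$. If such a node exists, then $\delta=2$, and the node is the unique neighbor of~$u$ other than~$v$. Hence $i\le1$.

Now let $k\ge1$. When a step picks an edge $(x,y)$, we say that each other deleted edge \emph{hits} its endpoint outside $\{x,y\}$. The step causes $d(x)+d(y)-2$ hits, and the degree of an unmatched node drops by one for each hit that it takes. We count the hits of the phase in two ways.

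Each of the $i$ discarded nodes goes from degree at least~$\delta$ down to degree zero. Each of the $k$ selected leaves goes from degree at least~$\delta$ down to degree one. These $i+k$ nodes are distinct, so there are at least $\delta i+(\delta-1)k$ hits.

On the other hand, a leaf step causes at most $\Delta-1$ hits. The opening step causes at most $\Delta$ hits if $\delta=2$, and at most $2(\Delta-1)$ hits in any case.

If $\delta=2$, we obtain $2i+k\le\Delta+k(\Delta-1)$. Using $k\ge1$, this gives
\[
2i\ \le\ 2+(k+1)(\Delta-2)\ \le\ 2+2k(\Delta-2).
\]
If $\delta\ge3$, we obtain $3i+2k\le(k+2)(\Delta-1)$, and likewise
\[
3i\ \le\ (2-k)+(k+2)(\Delta-2)\ \le\ 1+3k(\Delta-2).
\]
In both cases $i\le1+(\Delta-2)k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each leaf step adds one edge to~$M$ and, by Lemma~\ref{lem:nu}, decreases $\nu$ by at most one. As the claimed ratio is at most one, it suffices to prove the bound for the graph that remains after the leaf steps at the beginning of the run. So assume that $G$ has no leaf. Then the run splits into phases.

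Let $s$ be the number of phases and $t$ the number of leaf steps, so that $|M|=s+t$. The run ends with the empty graph, hence Lemma~\ref{lem:nu} gives
\begin{equation}
\label{eq:one}
\nu(G)\ \le\ 2s+t .
\end{equation}
The algorithm matches $2(s+t)$ nodes, and by Lemma~\ref{lem:phase} it discards at most $s+(\Delta-2)t$ nodes. Thus $G$ has at most $3s+\Delta t$ non-isolated nodes, and
\begin{equation}
\label{eq:two}
2\nu(G)\ \le\ 3s+\Delta t .
\end{equation}
Multiply Eq.~\eqref{eq:one} by $\Delta-3\ge0$ and add Eq.~\eqref{eq:two}:
\[
(\Delta-1)\,\nu(G)\ \le\ (2\Delta-3)(s+t)\ =\ (2\Delta-3)\,|M|.\qedhere
\]
\end{proof}

\subsection{A Tight Instance}
\label{sec:tight}

The following special case of the construction in \cite[Theorem~8]{bp15} shows that the ratio cannot be improved for any $\Delta\ge3$. Start with six nodes $a,b,c,d,x,y$ and the three paths $a\,b\,d\,c$, $a\,x\,c$, and $a\,y\,c$. For $j=1,\dots,\Delta-3$ add a triangle $\{l_j,m_j,r_j\}$ and a node~$u_j$ adjacent to $r_j$, $a$, and~$c$. The maximum degree is~$\Delta$. The edges $(a,x)$, $(c,y)$, $(b,d)$, together with all $(l_j,m_j)$ and $(r_j,u_j)$, form a perfect matching of size $2\Delta-3$.

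\mingreedy may first pick all edges $(m_j,r_j)$ and then $(b,a)$. Before each of these steps the minimum degree is two, and the first endpoint attains it. What remains is a star with center~$c$, which contributes one more edge. Hence $s=\Delta-2$, $t=1$, and $|M|=\Delta-1$. Both Eq.~\eqref{eq:one} and Eq.~\eqref{eq:two} hold with equality.

\section{The \karpsipser Algorithm on Bipartite Graphs}
\label{sec:bip}

In a bipartite graph we can count the hits on each side separately. This recovers a theorem of Besser and Werth \cite[Theorem~1]{bw15}, whose original proof is also a charging scheme on augmenting paths.

\begin{theorem}
\label{thm:bip}
Let $\Delta\ge3$ and let $G$ be a bipartite graph with all degrees at most~$\Delta$. Every run of \karpsipser on~$G$ returns a matching~$M$ with $|M|\ge\frac{\Delta}{2\Delta-2}\cdot\nu(G)$.
\end{theorem}
\begin{proof}
Define leaf steps, phases, hits, $s$, and~$t$ as before. Lemma~\ref{lem:nu} still applies, so we may assume that $G$ has no leaf, and Eq.~\eqref{eq:one} holds.

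Fix a phase and a side~$A$ of the bipartition. Suppose that $i_A$ nodes of~$A$ are discarded in this phase and that $k_A$ of its selected leaves lie in~$A$. Any step hits~$A$ at most $\Delta-1$ times, and hits each node at most once. A leaf step whose selected leaf lies outside~$A$ does not hit~$A$ at all.

A discarded node takes at least two hits in the phase, so $k_A=0$ implies $i_A=0$. If $k_A\ge1$, then counting the hits on~$A$ gives $2i_A+k_A\le(k_A+1)(\Delta-1)$, and therefore
\[
2i_A\ \le\ 1+(k_A+1)(\Delta-2)\ \le\ 1+2k_A(\Delta-2).
\]
Since $i_A$ is an integer, $i_A\le(\Delta-2)k_A$ holds in either case.

Summing over both sides and all phases shows that at most $(\Delta-2)t$ nodes are discarded. Hence $2\nu(G)\le2s+\Delta t$. Adding $\Delta-2$ times Eq.~\eqref{eq:one} yields $\Delta\,\nu(G)\le(2\Delta-2)(s+t)=(2\Delta-2)\,|M|$.
\end{proof}

\section{Conclusion}

The tight guarantee for \mingreedy needs only two facts about a maximum matching: it loses at most one edge in a leaf step and two in any other step, and it has at most half as many edges as the graph has nodes. The rest is a count of deleted edges within a single phase.

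The argument treats every run alike and gains nothing from random tie breaking. It would be interesting to know whether an expected version of Eq.~\eqref{eq:one} or of Lemma~\ref{lem:phase} gives a better guarantee for the randomized algorithm, a direction raised in~\cite{bp15}.

\end{document}
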